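\documentclass[prd,aps,nofootinbib,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\MeV}{\,{\rm MeV}}
\newcommand{\TeV}{\,{\rm TeV}}
\newcommand{\eV}{\,{\rm eV}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\CN}{{\cal N}}

\begin{document}

\title{Large lepton asymmetry from a rolling scalar field\\
and the observed neutrino masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a rolling scalar field can produce a large lepton
asymmetry with no lepton number violation in the plasma other than
Majorana neutrino masses of the observed size. The field drives a
level crossing in the neutrino spectrum, at which neutrino pairs are
created. Although scatterings induced by these masses freeze out near
$10^{13}$ GeV, the crossing is efficient at temperatures of order
$(m_\nu^2M_G)^{1/3}\sim0.2$ GeV, long after sphalerons have stopped.
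We derive upper and lower bounds on the production rate that hold to
all orders in the masses, for any mixing and matter potential. We then
construct a majoron model in which a positive total asymmetry reaches
$n_L/s\sim10^{-2}$, and the same field generates
$n_B/s=+8.7\times10^{-11}$. Unlike the original quintessence example,
the model supplies the energy that the asymmetry costs.
\end{abstract}

\maketitle

\section{Introduction}

Big bang nucleosynthesis (BBN) and the cosmic microwave background
(CMB) agree on a baryon-to-entropy ratio
$Y_B=n_B/s\simeq8.7\times10^{-11}$ \cite{Planck}. They say much less
about the lepton asymmetry $Y_L=n_L/s$, which can be hidden in
neutrinos. A recent analysis allows $|Y_L|$ up to about $0.03$ in
favorable flavor directions \cite{DEFS}.

Values far above $Y_B$ have observable effects. An excess of electron
neutrinos lowers the helium mass fraction $Y_p$. The EMPRESS result
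$Y_p=0.2370^{+0.0034}_{-0.0033}$ \cite{EMPRESS} corresponds to a
degeneracy parameter $\xi_e\simeq0.05$, or $Y_L\simeq5\times10^{-3}$
\cite{KM}, although the average $Y_p=0.245\pm0.003$ used in \cite{DEFS}
needs no asymmetry. A large $Y_L$ also permits resonant production of
sterile neutrino dark matter \cite{SF}. The obstacle is that
sphalerons, which are active down to $T_{\rm sph}\simeq132$ GeV
\cite{DRT}, turn lepton number into a comparable baryon number of the
opposite sign \cite{HT}.

Several ways around this obstacle are known. A large charge can keep
the electroweak symmetry broken \cite{CCG}, or the flavor asymmetries
can sum to zero \cite{MMR}. Lepton number can be stored in L-balls
that decay late \cite{KTY,KM}. In Ref.~\cite{KM} this gives
$Y_L\simeq5\times10^{-3}$, but a positive $Y_B$ must come from another
mechanism. Akita, Hamaguchi, and Ovchynnikov obtained flavor
asymmetries up to $0.1$ together with the observed $Y_B$, at zero total
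lepton number \cite{AHO}. Late decays involving heavy neutrinos can
also give both asymmetries \cite{BD,BDMP}. In each of these late
production scenarios, the rate at which lepton number reaches the
neutrinos depends on unmeasured couplings or soliton properties.

Yamaguchi \cite{Y} proposed a different route, based on the spontaneous
baryogenesis of Cohen and Kaplan \cite{CK}. A rolling scalar field acts
as a chemical potential $\mu$ for lepton number, and $\mu/T$ grows
between $T_{\rm sph}$ and BBN. This proposal has two gaps. It requires
a lepton number violating interaction that stays in equilibrium down to
MeV temperatures, and that interaction was left unspecified. Moreover,
as shown below, its quintessence field has too little energy by about
nineteen orders of magnitude.

In this paper we close both gaps. Our main result is that the missing
interaction can be the Majorana mass of the light neutrinos itself. Its
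strength enters only through $\bar m^2=\sum_im_i^2$, which oscillation
experiments bound from below. We obtain a lower bound on $Y_L$ in terms
of $\bar m^2$ and the motion of the field, and give a model in which it
reaches $10^{-2}$. The total lepton number is positive, so no
cancellation among flavors has to be protected from oscillations.
To our knowledge, the observed masses have not previously been shown to
suffice for an asymmetry of this size.

Several ingredients are due to others. Particle production by a rolling
Nambu-Goldstone boson was calculated by Dolgov and Freese \cite{DF}.
Adshead and Sfakianakis used the helicity-asymmetric production of
Majorana neutrinos during axion inflation to explain the small $Y_B$
\cite{AS}. Baryogenesis from a rotating field is due to Co and Harigaya
\cite{CH}. Its combination with the neutrino mass operator at high
temperature, the two-field potential that we use, and the resulting
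kination era appear in Refs.~\cite{LA,kin}.

In Sec.~II we derive the production rate in a thermal plasma and
integrate it for a freely coasting field. In Sec.~III we present the
model and calculate both asymmetries. Section~IV contains the
consequences for BBN and the limitations of the analysis.

\section{Level-crossing leptogenesis and large lepton asymmetry}

We begin with the energy budget. Let a homogeneous field have the
Lagrangian $P(\phi,\dot\phi)+h(\phi)\dot\phi\,n_L$, so that
$\mu=h\dot\phi$. Multiplying its equation of motion by $\dot\phi$ gives
\begin{equation}
 \dot\rho_\phi+3H(\rho_\phi+P)=-\mu\,(\dot n_L+3Hn_L),
 \label{work}
\end{equation}
where $\rho_\phi=\dot\phi\,\partial P/\partial\dot\phi-P$. The field
therefore pays an energy $\mu$ for each lepton (see \cite{DF,DK} for
earlier studies of this backreaction). If $n_L\sim\mu T^2$ is built up
in a Hubble time, the trajectory is undisturbed only when
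$(\mu/T)^2T^4\ll\rho_\phi$. In the example of Ref.~\cite{Y},
$\rho_\phi\sim(\phi/M_s)^{-0.9}M_s^4$ with $M_s\sim1$ MeV and
$\phi\sim10^{18}$ GeV at BBN. Thus $\rho_\phi\sim10^{-19}\MeV^4$, and
the assumed trajectory holds only for $\mu/T\lesssim10^{-9}$ instead of
$\mu/T\sim1$. A viable field must carry much more energy before BBN and
then lose it.

Now let the rolling field be the phase $\theta$ of the neutrino mass
matrix,
\begin{equation}
 {\cal L}=i\nu_\alpha^\dagger\bar\sigma^\mu\partial_\mu\nu_\alpha
 -\tfrac12\left(m_{\alpha\beta}e^{i\theta}\nu_\alpha\nu_\beta
 +{\rm h.c.}\right).
 \label{mass}
\end{equation}
Rephasing the leptons by $e^{-i\theta/2}$ removes $\theta$ from the
mass term and produces the derivative coupling
\begin{equation}
 {\cal L}_{\rm eff}=\tfrac12\,\partial_\mu\theta\,J_L^\mu=\mu\,n_L,
 \qquad \mu=\dot\theta/2 .
\end{equation}
This is the coupling of Ref.~\cite{Y}, with a constant and
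flavor-universal coefficient. We take $\mu>0$ and $\mu\gg m_i$.

In this basis a neutrino of momentum $p$ has energy $p-\mu$, and an
antineutrino has energy $p+\mu$. The mass term creates or destroys two
particles of opposite momenta and equal helicity. For antineutrinos
this is never resonant. For neutrinos, the annihilation operators
$a_{\bf p}$, written as vectors in flavor space, obey
\begin{equation}
 i\frac{d}{dt}\begin{pmatrix}a_{\bf p}\\ a^\dagger_{-\bf p}\end{pmatrix}
 =\begin{pmatrix}p-\mu+U& m^*\\ m&\mu-p-U^*\end{pmatrix}
 \begin{pmatrix}a_{\bf p}\\ a^\dagger_{-\bf p}\end{pmatrix},
 \label{BdG}
\end{equation}
after a constant phase is absorbed. Here $U$ is the Hermitian matter
potential, with $|U|\ll\mu$. Since $p\propto a^{-1}$, where $a$ is the
scale factor, a mode passes through $p=\mu$ at the speed
\begin{equation}
 \beta=\left|\frac{d}{dt}(p-\mu)\right|_{p=\mu}=|\dot\mu+H\mu| .
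\end{equation}
The passage lasts a time
$\tau\sim\max(\beta^{-1/2},\bar m/\beta,|U|/\beta)$. We work in the
regime
\begin{equation}
 H\ll\Gamma\ll\tau^{-1},
 \label{regime}
\end{equation}
where $\Gamma\sim G_F^2T^4\mu$ is the weak collision rate. Each passage
is then coherent, with constant $m$, $U$, and $\beta$, and each mode
enters it with a thermal occupation. We verify Eq.~(\ref{regime}) in
Sec.~III.

Equation (\ref{BdG}) is a six-level Landau-Zener problem, with the
outcome
\begin{equation}
 a_{\bf p}^{\rm out}=A\,a_{\bf p}+B\,a^\dagger_{-\bf p},
 \qquad AA^\dagger+BB^\dagger=1 .
\end{equation}
We do not need $A$ and $B$ separately. We use the following exact
result of Sinitsyn, Lin, and Chernyak \cite{SLC}. Suppose a Hermitian
matrix Hamiltonian has diagonal elements linear in time, with slopes
$b_j$, and constant off-diagonal elements $g_{jk}$. Divide its levels
into a group of lower slopes, labeled $j$, and a group of higher
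slopes, labeled $k$. Then the diagonal block of the scattering matrix
belonging to either group has a determinant of modulus
$\exp(-\pi\sum_{j,k}|g_{jk}|^2/|b_j-b_k|)$.

In Eq.~(\ref{BdG}) the slopes are $\pm\beta$. Diagonalizing $U$ does
not change $\sum|m_{\alpha\beta}|^2=\bar m^2$. Hence
\begin{equation}
 \det AA^\dagger=e^{-\gamma},\qquad
 \gamma=\frac{\pi\bar m^2}{\beta}.
 \label{gamma}
\end{equation}
Let $\lambda_i\in[0,1]$ be the eigenvalues of $AA^\dagger$, and define
$\CN=\tr BB^\dagger=\sum_i(1-\lambda_i)$. We have
$\sum_i(1-\lambda_i)\ge1-\prod_i\lambda_i$, and the
arithmetic-geometric mean inequality gives
$\sum_i\lambda_i\ge3e^{-\gamma/3}$. Therefore
\begin{equation}
 1-e^{-\gamma}\le\CN\le3\left(1-e^{-\gamma/3}\right)\le\gamma .
 \label{bounds}
\end{equation}
These bounds do not depend on the mixing angles, the $CP$ phases, or
$U$. The last point matters because $U$ can exceed the neutrino masses
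in the epoch of interest.

Let $\varrho$ be the occupation matrix before the passage. The number
of neutrinos in the mode changes by
\begin{equation}
 \Delta N=\tr\!\left[B^\dagger B(1-\varrho^T)\right]
 -\tr\!\left[(1-A^\dagger A)\varrho\right].
\end{equation}
Both $B^\dagger B$ and $1-A^\dagger A$ are nonnegative and have trace
$\CN$. Collisions conserve lepton number, so the eigenvalues of
$\varrho$ at $p=\mu$ are $1/(e^{u-\xi_\alpha}+1)$. Here $u=\mu/T$, and
$\xi_\alpha$ are the actual degeneracy parameters of the plasma. It
follows that $\Delta N=\CN\tanh[(u-\xi)/2]$ for some $\xi$ between the
smallest and largest $\xi_\alpha$. The number of modes that cross per
unit time and volume is $\mu^2\beta/2\pi^2$. We arrive at
\begin{equation}
 \dot n_L+3Hn_L=\frac{\mu^2\beta}{2\pi^2}\,\CN\,
 \tanh\frac{u-\xi}{2}.
 \label{rate}
\end{equation}

For $\gamma\ll1$ the two bounds in Eq.~(\ref{bounds}) coincide, and the
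prefactor of the hyperbolic tangent becomes $\bar m^2\mu^2/2\pi$. This
provides a check. A condensate of a complex field $S$ with mass $2\mu$
and coupling $\frac12gS\nu\nu$ has number density $4\mu|S|^2$ and decay
rate $g^2\mu/16\pi$. With two leptons per decay and $g|S|=\bar m$, it
gives the same prefactor.

The rate (\ref{rate}) is not suppressed by $G_F$. For $\mu\sim T$ in a
radiation dominated Universe,
\begin{equation}
 \gamma\sim\frac{\bar m^2M_G}{T^3}
 \simeq\left(\frac{0.19\GeV}{T}\right)^3,
\end{equation}
where $M_G=2.435\times10^{18}$ GeV. Here and below we use
$\bar m^2=2.6\times10^{-3}\eV^2$, the minimum allowed by oscillation
data. Thus the masses become effective between sphaleron freeze-out and
neutrino decoupling, which is the interval required.

Write $s=\sigma T^3$ with constant $\sigma$, so that
$|\dot u|=\beta/T$. For $\xi\ll u$, Eq.~(\ref{rate}) integrates to
\begin{equation}
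 Y_L=\frac{1}{2\pi^2\sigma}\int|du|\,u^2\,\CN\tanh\frac u2 .
 \label{path}
\end{equation}
The integral runs along the history of $u$, and both a rising and a
falling $u$ contribute positively. The asymmetry survives when the
field slows down. Washout occurs only for $u<\xi$, and by $\CN\le3$ it
removes at most $\xi^4/4\pi^2\sigma$ from $Y_L$.

Consider in particular a coasting field with Lagrangian
$\frac12f^2(\partial\theta)^2$. It carries the lepton number and energy
\begin{equation}
 n_\phi=4f^2\mu\equiv Y_\phi s,\qquad \rho_\phi=2f^2\mu^2 .
\end{equation}
The sum $Y_\phi+Y_L$ is conserved, and we shall have
$Y_L/Y_\phi\sim10^{-5}$. The backreaction (\ref{work}) is therefore
negligible. Then $\mu\propto a^{-3}$ and $\beta=2H\mu$. The ratio of
the radiation energy to $\rho_\phi$ is $3/(2uY_\phi)$, so for
$Y_\phi\gg1$ the field dominates during production and
$H=\sqrt{2/3}\,f\mu/M_G$. Using $u^3=\sigma Y_\phi\mu^2/4f^2$, we find
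$\gamma=(u_c/u)^3$, where
\begin{align}
 u_c^3&=\frac{\pi}{8}\sqrt{\frac32}\,
 \frac{\sigma Y_\phi\bar m^2M_G}{f^3}\nonumber\\
 &=3.0\times10^{-3}\,\sigma Y_\phi\left(\frac{{\rm GeV}}{f}\right)^3 .
 \label{uc}
\end{align}
If coasting starts at $u=u_*$, Eqs.~(\ref{bounds}) and (\ref{path})
give our main formula,
\begin{align}
 Y_L&\ge\frac{F(u_*,u_c)}{2\pi^2\sigma},\label{main}\\
 F&=\int_0^{u_*}du\,u^2\left[1-e^{-(u_c/u)^3}\right]\tanh\frac u2 .
 \nonumber
\end{align}

The energy $\rho_\phi\propto a^{-6}$ falls below that of radiation at
\begin{equation}
 T_k=1.13\,f/Y_\phi ,
 \label{Tk}
\end{equation}
for $10.75$ degrees of freedom. BBN requires $T_k$ to be at least a few
MeV \cite{DS}. Combining Eq.~(\ref{Tk}) with $\CN\le\gamma$ shows that
the coasting era contributes at most
\begin{equation}
 0.06\left(\frac{3\MeV}{T_k}\right)\left(\frac{{\rm GeV}}{f}\right)^2
 \int_0^{u_*}\frac{du}{u}\tanh\frac u2
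\end{equation}
to $Y_L$. The integral grows only logarithmically with $u_*$. An
asymmetry of several times $10^{-3}$ therefore calls for $f$ of a few
GeV or less.

\section{Majoron baryo/leptogenesis model}

A theory of $\theta$ alone with $f\sim1$ GeV cannot describe the
electroweak epoch. We now give a completion that does, in which
$\theta$ is a majoron \cite{CMP}. Add to the supersymmetric standard
model three singlets $X,\Phi,\bar\Phi$ and a vectorlike lepton doublet
$\Psi,\bar\Psi$, with
\begin{align}
 W={}&\kappa X(\Phi\bar\Phi-v^2)
 +\frac{c_{\alpha\beta}}{2\Lambda^2}\,\bar\Phi\,
 (L_\alpha H_u)(L_\beta H_u)\nonumber\\
 &+\bar\Psi\,(M\Psi+y\,\Phi L_\tau).
 \label{W}
\end{align}
Lepton number is conserved if $\Phi$ and $\bar\Phi$ have charges $\pm2$
and $\Psi$ and $\bar\Psi$ have charges $\pm3$. The second term gives
the neutrino masses, with $\Lambda/\sqrt c\sim2\times10^7$ GeV. We
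assume that the singlets have a common soft mass $m_0$ and negligible
$R$-breaking soft terms, and that the superpartners of the other fields
lie near 10 TeV. Our reference values are
\begin{equation}
 \kappa=0.7,\qquad m_0=0.5\GeV,\qquad y=5\times10^{-6}.
 \label{ref}
\end{equation}
This $\kappa$ remains perturbative up to $M_G$.

At $X=0$ the potential is
\begin{equation}
 V=\kappa^2|\Phi\bar\Phi-v^2|^2+m_0^2\left(|\Phi|^2+|\bar\Phi|^2\right).
\end{equation}
Consider circular motion, $\Phi=|\Phi|e^{-i\theta}$ and
$\bar\Phi=|\bar\Phi|e^{i\theta}$, and set
$r^2=2|\Phi|^2+2|\bar\Phi|^2$. The charge is $n_\phi=4r^2\mu$. Since
$H\ll m_0$, the fields follow the minimum of the energy
$n_\phi^2/8r^2+V$ at fixed charge. At fixed $r$ we have
$|\Phi\bar\Phi|\le r^2/4$, so there are two stages.

In the first stage, $r^2>4v^2$, the first term of $V$ vanishes and
\begin{equation}
 \dot\theta=m_0,\qquad |\bar\Phi|=v^2/|\Phi|,\qquad r^2\propto a^{-3}.
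 \label{stage1}
\end{equation}
We take the branch $|\Phi|>|\bar\Phi|$. Neutrinos couple to the small
field $\bar\Phi$, so their masses are suppressed at early times. This
is what keeps the charge $n_\phi$ away from the sphalerons.

In the second stage, $r^2<4v^2$, the minimum has
$|\Phi|=|\bar\Phi|=r/2$. With $f^2=4(v^2-m_0^2/\kappa^2)$ and
$x=16\mu^2/\kappa^2f^2$, it is given by
\begin{equation}
 r^2=f^2(1+x),\qquad \rho_\phi=2f^2\mu^2\left(1+\tfrac32x\right),
\end{equation}
where $\rho_\phi$ is measured from the vacuum. The squared neutrino
masses are $1+x$ times their present values. Conservation of
$a^3\mu(1+x)$ gives $\beta=2H\mu/(1+3x)$, and now
$u^3=\sigma Y_\phi\mu^2/[4f^2(1+x)]$. Substituting into
Eq.~(\ref{gamma}), we obtain
\begin{equation}
 \gamma=\left(\frac{u_c}{u}\right)^3\frac{1+3x}{\sqrt{1+3x/2}}
 \ge\left(\frac{u_c}{u}\right)^3 .
\end{equation}
The variable $u$ falls monotonically during this stage, starting from
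\begin{equation}
 u_*^3=\frac{\sigma Y_\phi m_0^2}{16\,(f^2+4m_0^2/\kappa^2)} .
\end{equation}
The first stage only adds to $Y_L$. Hence the bound (\ref{main}) holds
in the model, with no expansion in $x$.

\begin{table}[t]
\caption{The lower bound (\ref{main}) for the parameters (\ref{ref})
and $\sigma=6.58$. Simpson's rule with six intervals was used for $F$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$f$ (GeV)&$Y_\phi$&$T_k$ (MeV)&$u_*$&$u_c$&$F$&$Y_L^{\rm min}$\\ \hline
2.0&300&7.5&1.72&0.91&0.29&$2.2\times10^{-3}$\\
2.0&600&3.8&2.17&1.15&0.69&$5.3\times10^{-3}$\\
1.5&600&2.8&2.43&1.53&1.47&$1.1\times10^{-2}$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} gives three examples. Production takes place at
$T\simeq40$--$130$ MeV, and we have taken $g_s=15$ entropy degrees of
freedom. If $T$ in the definition of $u$ is read as $(s/\sigma)^{1/3}$,
a varying $g_s$ only multiplies the argument of the hyperbolic tangent
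by $(g_s/15)^{1/3}$. This effect and the neglect of $\xi$ each change
the entries by about ten percent or less. Radiation contributes at most
one percent of the energy for $u>0.5$. Since $Y_L$ goes continuously to
zero with $Y_\phi$, all smaller asymmetries are also obtained.

The remaining numbers in this section refer to the second row. At
$u=u_*$ we have $H\simeq2\times10^{-10}$ eV,
$\Gamma\sim5\times10^{-6}$ eV, $\beta\simeq0.04\eV^2$, and
$|U|\lesssim1$ eV. At $u=0.5$ these become $1.5\times10^{-11}$ eV,
$10^{-8}$ eV, $7\times10^{-4}\eV^2$, and $0.1$ eV. Throughout this
range $\Gamma/H\gtrsim10^2$ and $\Gamma\tau\lesssim10^{-4}$, so
Eq.~(\ref{regime}) holds.

We turn to the baryon asymmetry. At $T_{\rm sph}$ the fields are in the
first stage. The one-loop running $m_0^2\propto\kappa^2$, with
$d\kappa^{-2}/d\ln|\Phi|=-6/16\pi^2$, raises the angular velocity to
$\omega\equiv\dot\theta\simeq0.57$ GeV. Then
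\begin{equation}
 |\Phi|^2=\frac{Y_\phi s}{4\omega}\simeq3\times10^{10}\GeV^2,
\end{equation}
where $s\simeq45T^3$. The squared neutrino masses are reduced by
$4v^4/f^2|\Phi|^2\sim10^{-10}$. The $\Delta L=2$ scattering rate, which
would otherwise be about $H\,(T/10^{13}\GeV)$, is thus $10^{-21}H$, and
it is still less important at earlier times. The quanta of $\bar\Phi$
and $X$ have mass $\kappa|\Phi|\sim10^3T$ and are absent. Loop
corrections preserve this suppression. For $v=0$ the fields $\Phi$ and
$\bar\Phi$ can be rephased independently, so any transfer of $\Phi$
charge to $B-L$ carries a factor $v^2$.

Consequently $B-L'$ is conserved and vanishes, where $L'$ counts $\Psi$
as one lepton and $\Phi$ as none. A baryon asymmetry arises
nevertheless from the last term of Eq.~(\ref{W}). The rephasing
$\Psi\to e^{-i\theta}\Psi$, $\bar\Psi\to e^{i\theta}\bar\Psi$ has no
anomaly and generates the coupling $\partial_\mu\theta\,J_\Psi^\mu$. It
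gives the heavy Dirac doublet an additional chemical potential
$\omega$. The light doublet contains $\Psi$ with probability
$y^2|\Phi|^2/M^2$ and receives that fraction of $\omega$. To first
order in $\omega/T$, the extra density of lepton doublets is
\begin{equation}
 n_{\rm ex}=\omega T^2\left[\frac{y^2|\Phi|^2}{3M^2}
 +\frac{4}{\pi^2}z^2K_2(z)\right],\quad z=\frac MT\gg1,
 \label{nex}
\end{equation}
where $K_2$ is a modified Bessel function. The mixing induces
$\Psi\leftrightarrow\tau_RH$ at the rate
$y_\tau^2y^2|\Phi|^2/32\pi M\sim10^4H$, which maintains equilibrium.

Let $\mu_q$ and $\mu_H$ be the chemical potentials of the quark
doublets and the Higgs doublet. Yukawa equilibrium gives
$\mu_{u,d}=\mu_q\pm\mu_H$ and $\mu_e=\mu_\ell-\mu_H$, and sphalerons
impose $\sum\mu_\ell=-9\mu_q$. With $\delta=6n_{\rm ex}/T^2$, the
vanishing of hypercharge and of $B-L'$ reads
\begin{equation}
 24\mu_q+14\mu_H=\delta/2,\qquad 39\mu_q+3\mu_H=\delta .
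\end{equation}
Thus $\mu_q=25\delta/948$. Since $n_B=2\mu_qT^2$,
\begin{equation}
 Y_B=+\frac{25}{79}\,\frac{n_{\rm ex}}{s}\bigg|_{T_{\rm sph}} .
 \label{YB}
\end{equation}
The coefficient agrees with that found for a derivative coupling to
lepton doublets in \cite{CH}. Both $Y_B$ and $Y_L$ have the sign of
$\dot\theta$.

The observed $Y_B$ requires the bracket in Eq.~(\ref{nex}) to be
$2.9\times10^{-6}$. Its first term is $5\times10^{-8}$, so
\begin{equation}
 z\simeq16.4,\qquad M\simeq2.2\TeV .
\end{equation}
We have used the relations of the symmetric phase and a sudden
freeze-out. Corrections of order one to Eq.~(\ref{YB}) shift $M$ by
less than ten percent. Note that $Y_B$ is almost independent of
$Y_\phi$, so the same $M$ serves for all rows of Table~\ref{tab}.

It remains to check that the assumed state can be prepared. The
estimates in this paragraph and the next are at the order-of-magnitude
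level. The Affleck-Dine mechanism \cite{AD} starts the rotation along
the flat direction $\Phi\bar\Phi=v^2$, through a term such as
$m_0^2\Phi^4/M_G^2$. For an initial amplitude $\Phi_0$, a reheating
temperature $T_R$, and an efficiency $\epsilon\le1$, it gives
\begin{equation}
 Y_\phi\sim\epsilon\,\frac{T_R}{m_0}\frac{|\Phi_0|^2}{M_G^2}.
\end{equation}
Thus $T_R\sim5$ TeV and $\epsilon|\Phi_0|^2/M_G^2\sim0.1$ suffice. The
coupling $y$ damps the radial motion at a rate of about $10^{-2}y^2T$
\cite{MN}, which is $10^2H$ at $T\sim M$. It conserves the charge, so
the orbit becomes circular well before $T_{\rm sph}$. Its contribution
to $m_0^2$ is of order $10^{-3}\GeV^2$ and can be neglected.

The condensate does not fragment into Q-balls if $V$ is convex in
$|\Phi|^2$. The running of $m_0^2$ contributes
$+3\kappa^2m_0^2/16\pi^2\simeq4\times10^{-3}\GeV^2$ or more to
$|\Phi|^2\partial^2V/\partial(|\Phi|^2)^2$. The sixteen thermal states
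of the $\Psi$ multiplet, with mass $M_\Psi^2=M^2+y^2|\Phi|^2$,
contribute
\begin{equation}
 -\frac{2}{\pi^2}y^4|\Phi|^2K_0(M_\Psi/T)\gtrsim-0.1\,y^2T^2 .
\end{equation}
This term peaks when $y|\Phi|\sim T$, at $T\sim20$ TeV, where its
magnitude is about $10^{-3}\GeV^2$. The convex term prevails.

The light singlet multiplet is in equilibrium with the plasma until
$\Psi$ disappears, when $g_s\simeq104$. Its entropy corresponds to at
most $3.75$ degrees of freedom and ends up in the majoron and its
fermionic partner, which have $2.75$. The resulting dark radiation is
\begin{equation}
 \Delta N_{\rm eff}\simeq\frac47\,(2.75)
 \left(\frac{3.75}{2.75}\,\frac{10.75}{104}\right)^{4/3}\simeq0.12 ,
\end{equation}
or less if the fermion is not thermalized. This is compatible with
$N_{\rm eff}=2.99\pm0.17$ \cite{Planck}.

Finally, the model is safe in the laboratory. The majoron couples to
neutrinos with strength $m_i/f\sim3\times10^{-11}$, diagonally in the
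mass basis. The present chemical potential is at most
$Y_\phi s_0/4f^2\sim10^{-36}$ GeV, far below the limit of $10^{-25}$
GeV on $CPT$ violation applied in \cite{Y}.

\section{Discussion and conclusions}

We have shown that Majorana neutrino masses of the observed size
convert the motion of a scalar field into a large lepton asymmetry. The
rate is given by Eqs.~(\ref{bounds}) and (\ref{rate}), and the yield is
bounded below by Eq.~(\ref{main}). These results apply to any model
that realizes Eq.~(\ref{mass}) in the stated regime. In our example the
yield reaches $10^{-2}$, and the same rotation gives the observed
baryon asymmetry with the same sign. We do not exceed the largest
asymmetries of Q-ball models. The advance over them is that measured
masses fix the transfer rate and, relative to Refs.~\cite{KM,AHO}, that
a positive total lepton number comes together with a positive $Y_B$.

The coupling is flavor universal and does not hinder neutrino
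oscillations, which tend to share the asymmetry among the flavors
\cite{Dolgov}. Complete sharing gives $\xi_e=9.4\,Y_L$. The fits of
Refs.~\cite{DEFS,DS} then give, to linear order,
\begin{equation}
 Y_p\simeq0.247-0.24\,\xi_e+0.013\,\Delta N_{\rm eff}
 +0.024\left(\frac{{\rm MeV}}{T_k}\right)^2 .
\end{equation}
For $Y_L=2\times10^{-3}$ and $T_k=7.5$ MeV this is $0.245$. For
$Y_L=5\times10^{-3}$ and $T_k=3.8$ MeV it is $0.239$, within the
EMPRESS range. The third row of Table~\ref{tab} would give too little
helium. With complete sharing, the mechanism therefore covers the whole
range of positive asymmetries that these data allow.

The sharing need not be complete \cite{FP}. For small $\gamma$, flavor
$\alpha$ is produced in proportion to $(m^\dagger m)_{\alpha\alpha}$.
The electron fraction is about $3\%$ for normal ordering and about one
half for inverted ordering, where $\bar m^2$ is also twice as large. We
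have not solved the flavor kinetic equations, so the values of $Y_p$
above are estimates. The total $Y_L$ is not affected by oscillations.

The example has other limitations. We have treated the condensate as
homogeneous, and we have assumed the pattern of soft terms without
deriving it from a mediation mechanism. The baryon asymmetry depends
exponentially on $M$, so it determines $M$ and is not itself predicted.
On the other hand, the scenario can be tested. It requires Majorana
neutrinos and a majoron with a decay constant near the GeV scale. The
model further contains dark radiation with $\Delta N_{\rm eff}$ up to
about $0.12$ and, for the small $y$ considered here, a vectorlike lepton
doublet near $2.2$ TeV.

\end{document}
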